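# Sharp homogenization of nonlinear elasticity at small loads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neukamm and Schäffner proved that the homogenized energy of a periodic elastic composite is given by a single-cell formula near the rotations, and that the homogenization error for small Dirichlet data is $O(\sqrt\varepsilon)$. We reduce their growth assumption from order $d$ to linear growth, and their smoothness assumption on the microstructure to Dini continuity. Under these hypotheses the Dirichlet problem has a unique minimizer, which is Lipschitz uniformly in $\varepsilon$ and converges at the rate $O(\varepsilon)$ in $L^\infty$. The growth exponent, the rate and the Dini condition are all optimal. In particular, for every non-Dini modulus we construct a composite for which no finite-cell formula holds in any neighbourhood of the identity.

## 1. Introduction

Let $d\ge2$, $Y=[0,1)^d$ and $\mathbb M=\mathbb R^{d\times d}$, with the Frobenius norm. Write $\mathsf d(F)=\operatorname{dist}(F,SO(d))$ and $\mathcal U_\rho=\{\mathsf d<\rho\}$. For a Borel function $W:\mathbb R^d\times\mathbb M\to[0,\infty]$ that is $Y$-periodic in its first variable, set
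$$W^{(k)}(F)=\inf_{\phi\in W^{1,1}_{\rm per}(kY)}k^{-d}\int_{kY}W(y,F+\nabla\phi)\,dy,\qquad W_{\rm hom}=\inf_{k\in\mathbb N}W^{(k)}.$$
This is the formula of Braides [B] and Müller [M]. Müller showed that $W_{\rm hom}<W^{(1)}$ can occur.

Fix a bounded $C^2$ domain $\Omega$ and $r>d$. On $g+W_0^{1,1}(\Omega)$ consider
$$\mathcal I_\varepsilon(u)=\int_\Omega W(\tfrac x\varepsilon,\nabla u)-f\cdot u,\qquad \mathcal I_{\rm hom}(u)=\int_\Omega W_{\rm hom}(\nabla u)-f\cdot u,$$
and put $\Lambda=\|f\|_{L^r(\Omega)}+\|g-\mathrm{id}\|_{W^{2,r}(\Omega)}$.

### Previous results

To my knowledge, the best previous results are the following.

* Neukamm and Schäffner [NS18] proved $W_{\rm hom}=W^{(1)}$ near $SO(d)$ when $W$ is $C^3$ in $y$ or is a finite laminate. For small $\Lambda$, they proved that almost minimizers of $\mathcal I_\varepsilon$ converge at the rate $\sqrt\varepsilon$ in $L^2$.
* In [NS19] they extended the single-cell formula to piecewise constant composites with regular interfaces, for which they indicate the rate $\varepsilon^{1/4}$. They also proved existence, uniqueness and uniform Lipschitz bounds for minimizers under *periodic* boundary conditions. They explicitly leave the Dirichlet case open, even for regular coefficients.
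* Neukamm, Schäffner and Varga [NSV] treated random laminates.

All three papers assume $W\ge\alpha\mathsf d^2$ and $W\ge\alpha|F|^q-1/\alpha$ with $q\ge d$. This is needed to convexify $W$ by adding a multiple of the determinant, following [FT, CDKM].

### Hypotheses

Let $\Theta_p(t)=\min\{t^2,t^p\}$. We assume, for some $\alpha\in(0,1)$, some $p\in[1,2]$ and all $y$:

* **(W1)** $W(y,I)=0$, and $W(y,RF)=W(y,F)$ for $R\in SO(d)$.
* **(W2)** $W(y,F)\ge\alpha\,\Theta_p(\mathsf d(F))$.
* **(W3)** $\|W(y,\cdot)\|_{C^3(\mathcal U_\alpha)}\le1/\alpha$.

The case $p=1$ requires only linear growth. The energies of [NS18, NS19] satisfy (W2) with $p=2$.

A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We consider three classes of microstructures. Each condition concerns only $F\in\mathcal U_\alpha$.

* **(D)** $|D^2W(y,F)-D^2W(y',F)|\le\omega(|y-y'|)$ for a modulus with $\int_0^1\omega(t)\,dt/t<\infty$.
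* **(L)** $W$ depends on $y$ only through $y_1$.
* **(P)** $W$ is constant in $y$ on the pieces of an $(E,s)$-regular tessellation in the sense of [NS19]. This includes smooth inclusions, which may touch.

### New results

Constants in Theorems A and B depend only on $W$, $\Omega$ and $r$.

**Theorem A (single-cell formula).** *Assume (W1)–(W3) and one of (D), (L), (P). There is $\rho>0$ such that the following hold for $F\in\mathcal U_\rho$.*

*(a) There is a $Y$-periodic mean-zero corrector $\phi(\cdot,F)$ with $\|\nabla\phi(\cdot,F)\|_\infty\le C\mathsf d(F)$. For every $k$ it is, up to constants, the unique minimizer defining $W^{(k)}(F)$. In particular $W_{\rm hom}(F)=W^{(1)}(F)$.*

*(b) $W_{\rm hom}$ is $C^2$ on $\mathcal U_\rho$, and $C^3$ in cases (D) and (L). Moreover*
$$DW_{\rm hom}(F)=\int_YDW(y,F+\nabla\phi),$$
$$D^2W_{\rm hom}(F)[H,H]=\min_{\psi\in H^1_{\rm per}(Y)}\int_YD^2W(y,F+\nabla\phi)[H+\nabla\psi,H+\nabla\psi].$$
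*The last quantity is at least $c|H|^2$ when $H$ has rank one.*

**Theorem B (homogenization error).** *Under the same assumptions, let $\Lambda$ be sufficiently small. Then $\mathcal I_{\rm hom}$ has a unique minimizer $u_0$, and $\|u_0-\mathrm{id}\|_{W^{2,r}}\le C\Lambda$. For all $\varepsilon\in(0,1]$ and $v\in g+W_0^{1,1}(\Omega)$ the following hold.*

*(a) The two-scale expansion $v_\varepsilon$ defined in Section 4 satisfies $\|v_\varepsilon-u_0\|_\infty\le C\varepsilon\Lambda$ and*
$$\int_\Omega\Theta_p(|\nabla v-\nabla v_\varepsilon|)\le C\big(\varepsilon\Lambda^2+\mathcal I_\varepsilon(v)-\inf\mathcal I_\varepsilon\big).$$

*(b) In case (D), $\mathcal I_\varepsilon$ has a unique minimizer $u_\varepsilon$, and*
$$\|\nabla u_\varepsilon-I\|_{L^\infty(\Omega)}\le C\Lambda,\qquad \|u_\varepsilon-u_0\|_{L^\infty(\Omega)}\le C\varepsilon\Lambda,\tag{1.1}$$
$$\|u_\varepsilon-u_0-\varepsilon\phi(\tfrac\cdot\varepsilon,\nabla u_0)\|_{H^1(\Omega)}\le C\sqrt\varepsilon\,\Lambda,\tag{1.2}$$
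$$\int_\Omega\Theta_p(|\nabla v-\nabla u_\varepsilon|)\le C\big(\mathcal I_\varepsilon(v)-\mathcal I_\varepsilon(u_\varepsilon)\big).\tag{1.3}$$

For $p=2$, part (b) gives
$$\|v-u_0\|_{L^2}\le C\varepsilon\Lambda+C(\mathcal I_\varepsilon(v)-\inf\mathcal I_\varepsilon)^{1/2}.$$
This is the $L^2$ estimate of [NS18] with $\varepsilon$ in place of $\sqrt\varepsilon$. In case (P), part (a) improves $\varepsilon^{1/4}$ to $\varepsilon^{1/2}$. We do not claim the rate $\varepsilon$ for discontinuous composites.

**Theorem C (the Dini condition is optimal).** *Let $\omega$ be a modulus with $\int_0^1\omega(t)\,dt/t=\infty$. Let $q\ge2$ and $W_0(F)=\frac12\mathsf d^2(F)+(|F|-3\sqrt d)_+^q$. There is a continuous periodic $W$ satisfying (W1)–(W3), with $\frac12W_0\le W\le2W_0$ and*
$$|W(y,F)-W(y',F)|\le\omega(|y-y'|)\,\mathsf d^2(F)\quad(F\in\mathbb M),$$
$$\|W(y,\cdot)-W(y',\cdot)\|_{C^3(\mathcal U_{1/2})}\le\omega(|y-y'|),$$
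*and there are dilations $F_n\to I$ such that $W_{\rm hom}(F_n)<\min_{k\le n}W^{(k)}(F_n)$.*

For $q\ge d$, this $W$ satisfies every hypothesis of [NS18] except smoothness in $y$.

The growth exponent and the rate are optimal for elementary reasons.

* If $W=\Theta_p(\mathsf d)$ with $p<1$, any mean gradient can be produced by a deformation with $\nabla u=I$ outside slabs of width $h$, at cost $O(h^{1-p})$. Thus $W_{\rm hom}\equiv0$ and Theorem A fails.
* If $f=0$ and $g=Fx$, then $u_0=Fx$. Estimate (1.2) and Poincaré's inequality on each cell give $\liminf\varepsilon^{-1}\|u_\varepsilon-u_0\|_{L^1}\ge\frac12|\Omega|\,\|\phi(\cdot,F)\|_{L^1(Y)}$.

We write $\langle h\rangle_Q$ for the mean of $h$ over $Q$. On any Euclidean space, $\chi$ denotes a fixed smooth cutoff with values in $[0,1]$, equal to $1$ on $B_1$ and compactly supported in $B_2$.

## 2. Small equilibria are global minimizers

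We replace convexification by geometric rigidity. Rigidity was used in a related way in [SS] to prove uniqueness of equilibria. We need two facts on the unit cube from [FJM, Proposition A.1 and Theorem 3.1].

* For $u\in W^{1,1}$ and $\lambda>0$ there is $v$ with $\|\nabla v\|_\infty\le C\lambda$ and $|\{u\ne v\}|\le C\lambda^{-1}\int_{\{|\nabla u|>\lambda\}}|\nabla u|$.
* For $v\in H^1$ there is $R\in SO(d)$ with $\|\nabla v-R\|_2\le C\|\mathsf d(\nabla v)\|_2$.

**Lemma 2.1.** *Let $Q$ be a cube, $u\in W^{1,1}(Q;\mathbb R^d)$ and $F=\langle\nabla u\rangle_Q$. Then*
$$\Theta_1(\mathsf d(F))+\big\langle\min\{|\nabla u-F|^2,1\}\big\rangle_Q\le C(d)\big\langle\Theta_1(\mathsf d(\nabla u))\big\rangle_Q.$$

*Proof.* Scale to the unit cube, and call the last mean $\mathsf E$. Truncate at $\lambda=2\sqrt d$. Since $|G|\le2\Theta_1(\mathsf d(G))$ for $|G|>\lambda$, we have $|\{u\ne v\}|\le C\mathsf E$. It follows that $\|\nabla u-\nabla v\|_1\le C\mathsf E$ and $\int\mathsf d^2(\nabla v)\le C\mathsf E$.

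Choose $R$ with $\|\nabla v-R\|_2^2\le C\mathsf E$. Then $|F-R|\le C(\mathsf E+\sqrt{\mathsf E})$, so $\Theta_1(|F-R|)\le C\mathsf E$. Finally,
$$\min\{|\nabla u-F|^2,1\}\le1_{\{u\ne v\}}+2|\nabla v-R|^2+2\Theta_1(|F-R|).\qquad\square$$

**Proposition 2.2.** *There are $\delta_0,c>0$, depending only on $d$ and $\alpha$, with the following property. Let $O$ be bounded and open and $\psi\in W_0^{1,1}(O)$, or let $O$ be a cube and $\psi\in W^{1,1}_{\rm per}(O)$. If $\|H\|_{L^\infty(O)}\le\delta_0$, then*
$$\int_OW(y,I+H+\nabla\psi)-W(y,I+H)-DW(y,I+H)\cdot\nabla\psi\ \ge\ c\int_O\Theta_p(|\nabla\psi|).$$

*Proof.* Write $G=\nabla\psi$ and $\vartheta=\Theta_p(\mathsf d(I+G))$, and let $\mathcal R$ be the integrand on the left. We claim that for small $\delta_0$,
$$\mathcal R\ge\tfrac\alpha8\vartheta-C\delta_0\min\{|G|^2,1\}.\tag{2.1}$$
If $|G|\le\alpha/2$, Taylor's formula and $DW(y,I)=0$ give
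$$\mathcal R=\int_0^1(1-s)D^2W(y,I+H+sG)[G,G]\,ds\ge W(y,I+G)-C\delta_0|G|^2.$$
If $|G|>\alpha/2$, use $\Theta_p(s+t)\le4\Theta_p(s)+4\Theta_p(t)$ and $|G|\le\vartheta+C$ to obtain
$$\mathcal R\ge\tfrac\alpha4\vartheta-\alpha\delta_0^2-C\delta_0(1+|G|)\ge(\tfrac\alpha4-C\delta_0)\vartheta-C\delta_0.$$
This proves (2.1).

Apply Lemma 2.1 to $y+\psi$, extending $\psi$ by zero to a cube in the Dirichlet case. It gives $\int\min\{|G|^2,1\}\le C\int\vartheta$. Hence $\int\mathcal R\ge c\int(\vartheta+\min\{|G|^2,1\})$ for small $\delta_0$. The last integrand is at least $c\Theta_p(|G|)$. $\square$

If $D^2W$ is only uniformly continuous near $I$, the same proof works with $C\delta_0$ replaced by a quantity that tends to zero with $\delta_0$.

## 3. The cell problem

### A monotone modification of the stress

Let $\mathbb NG=\alpha((\operatorname{tr}G)I-G^T)$. This symmetric tensor satisfies $\operatorname{div}(\mathbb N\nabla u)=0$ for every $u$. By (W2), $D^2W(y,I)[G,G]\ge2\alpha|\operatorname{sym}G|^2$. Therefore
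$$\mathbb A(y):=D^2W(y,I)+\mathbb N\quad\text{satisfies}\quad\mathbb A(y)G\cdot G\ge\alpha|G|^2.$$
For $0<\kappa<\alpha/2$ define
$$a(y,G)=\mathbb A(y)G+\chi(G/\kappa)\big(DW(y,I+G)-D^2W(y,I)G\big).$$
Then $a(y,\cdot)\in C^2$, $a(y,0)=0$, and
$$|Da-\mathbb A|\le C\kappa,\qquad|D^2a|\le C,\qquad a(y,G)=DW(y,I+G)+\mathbb NG\ \text{ for }|G|\le\kappa.\tag{3.1}$$
In case (D) we also have
$$|Da(y,G)-Da(y',G)|\le C\omega(|y-y'|),\qquad|a(y,G)-a(y',G)|\le C\omega(|y-y'|)|G|.\tag{3.2}$$

We take $\kappa$ so small that $|Da-\mathbb A|\le\kappa_0$, where $\kappa_0\le\alpha/2$ is given by the next lemma. Thus $a$ is Lipschitz and strongly monotone. In case (D), all constants $C$ below are independent of $\kappa$, which will be fixed in Section 5. Smallness thresholds for $|G|$ and $\Lambda$ may depend on $\kappa$.

### Regularity below the period

Put $\gamma=1-d/r$ and
$$\operatorname{osc}_j(h;x)=\inf_c\langle|h-c|^2\rangle^{1/2}_{B_{2^{-j}}(x)},\qquad[h]=\sup_x\sum_{j\ge0}\operatorname{osc}_j(h;x).$$
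The following Campanato iteration is in the spirit of the linear theory in [Li, DK].

**Lemma 3.1.** *Assume (D). There is $\kappa_0=\kappa_0(d,\alpha)\in(0,\alpha/2]$ with the following property. Let $\mathfrak a$ be a Carathéodory function with*
$$\mathfrak a(y,0)=0,\qquad\operatorname{Lip}(\mathfrak a(y,\cdot)-\mathbb A(y))\le\kappa_0,$$
$$\operatorname{osc}_j(\mathfrak a(\cdot,G);x)\le o_j(x)|G|,\qquad\sum_jo_j(x)\le K.$$
*Let $D=\varepsilon^{-1}\Omega$ with $\varepsilon\le1$, or $D=\mathbb R^d$. Let $U\in H^1_{\rm loc}(\overline D)$ solve $-\operatorname{div}\mathfrak a(y,\nabla U)=f$ in $D$, with $U=U_0$ on $\partial D$ (set $U_0=0$ if $D=\mathbb R^d$). Then for a.e. $x\in D$,*
$$|\nabla U(x)|\le C\big(\|\nabla U\|_{L^2(D\cap B_1(x))}+\Gamma\big),\qquad\Gamma=\|f\|_{L^r(D\cap B_1(x))}+\|\nabla U_0\|_{C^{0,\gamma}}.$$
*If $D=\mathbb R^d$, then $\sum_j\operatorname{osc}_j(\nabla U;x)$ obeys the same bound for every $x$. Here $C=C(d,\alpha,\omega,K,r,\Omega)$.*

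*Proof. Flattening.* Choose a dyadic $t_0$ so small that $t_0+\omega(2t_0)\ll\kappa_0$. The boundaries $\partial D$ are uniformly $C^2$. Hence, after decreasing $t_0$, there is a volume-preserving map $\Psi$, composed of a shear and a rigid motion, with the following properties. It is $2$-bi-Lipschitz, has bounded second derivatives, and sends a point $\hat x$ with $\hat x_d>0$ to $x$. For $t\le t_0$ it maps $B_t^+:=B_t(\hat x)\cap\{y_d>0\}$ into $D$, and the flat part of the boundary into $\partial D$. If $B_{t_0}(x)\subset D$, take a translation with $\hat x_d\ge t_0$.

With $J=(\nabla\Psi)^{-1}$, the function $\hat U=(U-U_0)\circ\Psi$ solves $-\operatorname{div}\hat{\mathfrak a}(y,\nabla\hat U)=f\circ\Psi$, where
$$\hat{\mathfrak a}(y,G)=\mathfrak a\big(\Psi(y),GJ(y)+\nabla U_0(\Psi(y))\big)J(y)^T.$$
The constant tensor $\mathbb A_0G=(\mathbb A(x)(GJ(\hat x)))J(\hat x)^T$ is uniformly elliptic, and $\operatorname{Lip}(\hat{\mathfrak a}(y,\cdot)-\mathbb A_0)\le C\kappa_0$ on $B^+_{t_0}$. For $t=2^{-j}$, the $L^2$ mean oscillation of $\hat{\mathfrak a}(\cdot,G)$ on $B_t^+$ is at most $\hat o(t)(|G|+\Gamma)$, where $\hat o(t)=C(o_{j-1}(x)+t^\gamma)$.

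*One step.* Let $\mathcal P_t=\mathbb M$ if $t\le\hat x_d$, and $\mathcal P_t=\mathbb R^d\otimes e_d$ otherwise. Let
$$e(t)=\min_{P\in\mathcal P_t}\langle|\nabla\hat U-P|^2\rangle^{1/2}_{B_t^+},$$
with minimizer $P_t$. Write $\hat U-P_ty=v+\xi$, where $\xi\in H^1_0(B_t^+)$ and $\operatorname{div}\mathbb A_0\nabla v=0$. Testing with $\xi$ gives
$$\langle|\nabla\xi|^2\rangle^{1/2}_{B_t^+}\le C\kappa_0e(t)+C\hat o(t)(|P_t|+\Gamma).$$

The function $v$ vanishes on the flat boundary. Constant-coefficient regularity therefore gives $|\nabla^2v|\le Ct^{-1}\langle|\nabla v|^2\rangle^{1/2}_{B_t^+}$ on $B^+_{t/2}$. For $\theta\le1/2$, the closure of $B^+_{\theta t}$ contains a point at which $\nabla v\in\mathcal P_{\theta t}$. Since $\mathcal P_t\subset\mathcal P_{\theta t}$,
$$e(\theta t)\le C(\theta+\theta^{-d/2}\kappa_0)e(t)+C\theta^{-d/2}\hat o(t)(|P_t|+\Gamma).$$
The first constant depends only on $d$ and $\alpha$. Fix a dyadic $\theta$, and then $\kappa_0$, so that the coefficient of $e(t)$ is at most $1/2$.

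*Iteration.* At the radii $\theta^it_0$ we obtain
$$e_{i+1}\le\tfrac12e_i+C\hat o_i(|P_i|+\Gamma),\qquad|P_{i+1}-P_i|\le C_1e_i.$$
The second inequality holds because $P_{i+1}$ is the projection of the mean of $\nabla\hat U$ onto a subspace containing $P_i$. Thus $s_i=|P_i|+\Gamma+2C_1e_i$ satisfies $s_{i+1}\le(1+C\hat o_i)s_i$. Since $\sum\hat o_i\le C$, we get $\sup s_i+\sum e_i\le Cs_0$. At Lebesgue points $P_i\to\nabla\hat U(\hat x)$, and both assertions follow. $\square$

### Correctors

For $G\in\mathbb M$, let $\phi_G$ be the unique periodic mean-zero $H^1$ solution of
$$\operatorname{div}a(y,E_G)=0,\qquad E_G:=G+\nabla\phi_G.$$
Set
$$\bar a(G)=\int_Ya(y,E_G),\qquad\mathbb L_G=Da(y,E_G),\qquad\mathbb L_{G,G'}=\int_0^1Da(y,(1-s)E_G+sE_{G'})\,ds.$$
Then $E_0=0$ and $\operatorname{div}\mathbb L_{G,G'}(E_G-E_{G'})=0$. The energy estimate gives
$$\|E_G-E_{G'}\|_{L^2(Y)}\le C|G-G'|.\tag{3.3}$$

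**Lemma 3.2.** *In all three cases, $\|E_G\|_\infty\le C|G|$ for small $G$. In cases (D) and (L),*
$$\|E_G-E_{G'}\|_\infty\le C|G-G'|\qquad(|G|,|G'|\le1).\tag{3.4}$$
*In case (D), also $[\mathbb L_G]\le C$ for $|G|\le1$.*

*Proof.* In case (D), Lemma 3.1, (3.2) and (3.3) give $\|E_G\|_\infty+[E_G]\le C|G|$. By (3.1) and (3.2), $[\mathbb L_{G,G'}]\le C$. Applying Lemma 3.1 to the linear system for $E_G-E_{G'}$ gives (3.4).

In case (L), uniqueness shows that $\phi_G$ depends only on $y_1$. Hence $a(y,E_G)e_1=\bar a(G)e_1$, and monotonicity gives, pointwise,
$$\tfrac\alpha2|E_G-E_{G'}|^2\le(a(y,E_G)-a(y,E_{G'}))\cdot(G-G')+(\bar a(G)-\bar a(G'))e_1\cdot\partial_1(\phi_G-\phi_{G'}).$$
Since $\bar a$ is Lipschitz by (3.3), this implies (3.4).

In case (P), use the Lipschitz theorem of [NS19, §1.4]. It applies to $(E,s)$-regular, strongly monotone fields $a$ with $a(y,0)=0$ and with $a(y,\cdot)$ and $Da(y,\cdot)$ uniformly Lipschitz. It states that a solution of $\operatorname{div}a(y,\nabla v)=0$ in a unit ball satisfies $\|\nabla v\|_{L^\infty(B_{1/2})}\le C\|\nabla v\|_{L^2(B_1)}$ whenever the last norm is small. Apply it to $Gy+\phi_G$ and use (3.3). $\square$

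### Proof of Theorem A

By frame indifference it suffices to treat $F=I+G$ with $G$ small. Then $\|E_G\|_\infty<\min\{\kappa,\delta_0\}$. By (3.1), the bounded periodic field $DW(y,I+E_G)$ is divergence free. Proposition 2.2 on $kY$ now proves (a), with $\phi(\cdot,I+G)=\phi_G$.

Let $E_G'H=H+\nabla\psi$, where $\psi$ is the periodic solution of $\operatorname{div}\mathbb L_G(H+\nabla\psi)=0$. The energy estimate gives
$$\|t^{-1}(E_{G+tH}-E_G)-E'_GH\|_2\le C\|(\mathbb L_{G,G+tH}-\mathbb L_G)E'_GH\|_2.$$
The right side tends to zero as $t\to0$, since the coefficients are bounded and converge in measure. Similarly, $G\mapsto E_G'H$ is continuous into $L^2$. Hence $\bar a\in C^1$ and $D\bar a(G)H=\int_Y\mathbb L_GE'_GH$.

Taylor expansion of $\int_YW(y,I+E_{G'})$, together with the cell equation and (3.3), gives
$$DW_{\rm hom}(I+G)=\int_YDW(y,I+E_G)=\bar a(G)-\mathbb NG.\tag{3.5}$$
Since $\mathbb L_G$ is symmetric for small $G$,
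$$D\bar a(G)H\cdot H=\min_\psi\int_Y\mathbb L_G(H+\nabla\psi)\cdot(H+\nabla\psi)\ge\tfrac\alpha2|H|^2.$$
Also $\int_Y\mathbb N(H+\nabla\psi)\cdot(H+\nabla\psi)=\mathbb NH\cdot H$, which vanishes for $H$ of rank one. This proves (b), except for the $C^3$ assertion.

For small $G$ and $\tilde G$, symmetry and the linearized equations give
$$(D\bar a(\tilde G)-D\bar a(G))H_1\cdot H_2=\int_Y(\mathbb L_{\tilde G}-\mathbb L_G)E'_GH_1\cdot E'_{\tilde G}H_2.$$
Under (3.4), the difference quotients of $E_G$ and their limits are uniformly bounded. Put $\tilde G=G+tH_3$ and divide by $t$. By dominated convergence, the limit is
$$\int_YD^2a(y,E_G)[E'_GH_3,E'_GH_1]\cdot E'_GH_2,$$
and it is continuous in $G$. Thus $W_{\rm hom}\in C^3$. $\square$

## 4. The two-scale expansion

### The homogenized minimizer

The constant elliptic system with tensor $D\bar a(0)$ has the usual $W^{2,r}$ Dirichlet theory on $\Omega$. If $\|\nabla v\|_\infty$ is small, a Neumann series solves
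$$-D\bar a(\nabla v)_{ijkl}\,\partial_j\partial_lu_k=f_i,\qquad u=g-\mathrm{id}\ \text{ on }\partial\Omega,$$
with $\|u\|_{W^{2,r}}\le C\Lambda$. The solution depends continuously on $v\in C^1(\overline\Omega)$. The ball $\{\|v\|_{W^{2,r}}\le C\Lambda\}$ is compact and convex in $C^1(\overline\Omega)$, so for small $\Lambda$ Schauder's theorem gives a fixed point. Call it $u_0-\mathrm{id}$. By (3.5),
$$-\operatorname{div}DW_{\rm hom}(\nabla u_0)=-\operatorname{div}\bar a(\nabla u_0-I)=f.$$

Lemma 2.1 gives $W_{\rm hom}\ge c\Theta_1(\mathsf d)$. Proposition 2.2 and the remark after it therefore apply to $W_{\rm hom}$, and show that $u_0$ is the unique minimizer of $\mathcal I_{\rm hom}$. Only the pointwise lower bound (2.1) is used, so $\mathcal I_{\rm hom}$ may be read as an upper integral and measurability of $W_{\rm hom}$ plays no role.

### The expansion

We pass to microscopic variables:
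$$D=\varepsilon^{-1}\Omega,\qquad\delta(y)=\operatorname{dist}(y,\partial D),\qquad U_0(y)=\varepsilon^{-1}u_0(\varepsilon y)-y,\qquad f_\varepsilon(y)=\varepsilon f(\varepsilon y).$$
Extend $u_0-\mathrm{id}$ to $W^{2,r}(\mathbb R^d)$ and set $P=\nabla U_0$. Then
$$\|P\|_\infty\le C\Lambda,\qquad\|\nabla P\|_r+\|f_\varepsilon\|_r\le C\Lambda\varepsilon^\gamma,\qquad|P(x)-P(y)|\le C\Lambda(\varepsilon|x-y|)^\gamma.\tag{4.1}$$

The field $J_G=a(\cdot,E_G)-\bar a(G)$ is periodic, divergence free and of mean zero. Define the usual flux corrector
$$(\sigma_G)_{ijk}=\partial_k\Delta^{-1}(J_G)_{ij}-\partial_j\Delta^{-1}(J_G)_{ik}.$$
It is skew in $j,k$ and satisfies $\partial_k(\sigma_G)_{ijk}=(J_G)_{ij}$. The map $J_G\mapsto\sigma_G$ is convolution on the torus with an integrable kernel, so it is bounded on $L^2$ and on $L^\infty$.

We localize with a partition of unity, as in [FN]. Let $\eta_z=\eta(\cdot-z)$, $z\in d^{-1}\mathbb Z^d$, be a partition of unity with $\eta\in C_c^\infty(B_1)$. Define
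$$V=U_0+\sum_{z:\,B_1(z)\subset D}\eta_z\phi_{P(z)},\qquad v_\varepsilon(x)=x+\varepsilon V(x/\varepsilon),$$
$$b(x)=\|\nabla P\|_{L^r(B_2(x))}+\Lambda1_{\{\delta(x)\le3\}}\qquad(x\in D).$$
By Fubini's theorem, the first term of $b$ has $L^r$ norm at most $C\Lambda\varepsilon^\gamma$. Also $|D\cap\{\delta\le3\}\cap B_t(x)|\le Ct^{d-1}$ for $t\ge1$. In particular,
$$\|b\|^2_{L^2(D)}\le C\Lambda^2\varepsilon^{1-d}.\tag{4.2}$$

**Lemma 4.1.** *We have $-\operatorname{div}a(y,\nabla V)=f_\varepsilon-\operatorname{div}h_0$ in $D$, where*
$$\|V-U_0\|_\infty+\|\nabla V\|_\infty+\|h_0\|_\infty\le C\Lambda.$$
*For every $x\in D$,*
$$\|\nabla V-E_{P(x)}\|_{L^q(D\cap B_1(x))}+\|h_0\|_{L^q(D\cap B_1(x))}\le Cb(x).$$
*Here $q=2$ in general, and $q=\infty$ in case (D).*

*Proof.* Put $\Sigma_{ij}=\partial_k\sum_z\eta_z(\sigma_{P(z)})_{ijk}$, summing over all $z$. By skew symmetry, $\Sigma$ is divergence free. So the equation holds with
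$$h_0=a(y,\nabla V)-\bar a(P)-\Sigma.$$
The uniform bounds follow from Lemma 3.2. They imply the local bound when $\delta(x)\le3$.

If $\delta(x)>3$, put $G=P(x)$. On $B_1(x)$,
$$\nabla V-E_G=P-G+\nabla\sum_z\eta_z(\phi_{P(z)}-\phi_G),$$
$$(\Sigma-J_G)_{ij}=\partial_k\sum_z\eta_z(\sigma_{P(z)}-\sigma_G)_{ijk},$$
$$h_0=\big(a(y,\nabla V)-a(y,E_G)\big)+\big(\bar a(G)-\bar a(P)\big)+(J_G-\Sigma).$$
Morrey's inequality gives $|P-G|\le Cb(x)$ on $B_2(x)$. Now use (3.3) or (3.4). $\square$

**Proof of Theorem B(a).** Write $v=v_\varepsilon+\varepsilon\psi(\cdot/\varepsilon)$. Proposition 2.2, (3.1) and Lemma 4.1 give
$$\varepsilon^{-d}\big(\mathcal I_\varepsilon(v)-\mathcal I_\varepsilon(v_\varepsilon)\big)\ge\int_Dc\,\Theta_p(|\nabla\psi|)+h_0\cdot\nabla\psi.$$
For small $\Lambda$ we have $|h_0|\le c/2$, and hence $|h_0||\nabla\psi|\le\frac c2\Theta_p(|\nabla\psi|)+C|h_0|^2$. Integrating the square of the local bound in Lemma 4.1 gives $\|h_0\|_2\le C\|b\|_2$. Estimate (4.2) completes the proof. $\square$

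## 5. Lipschitz bounds and the rate $\varepsilon$

Assume (D). By (3.4) and Rademacher's theorem for rational $G$, there is one null set outside which all $\phi_G$, $|G|\le1$, are differentiable and $G\mapsto E_G(y)$ is Lipschitz. We may therefore define
$$\mathcal E(y)=E_{P(y)}(y),\qquad\mathbb B(y)=Da(y,\mathcal E(y)).$$
For small $\Lambda$, the tensor $\mathbb B$ is symmetric. Lemmas 3.2 and 4.1 and (4.1) give
$$|\nabla V-\mathcal E|+|h_0|\le Cb,\qquad|\mathbb B(y)-\mathbb L_{P(x)}(y)|\le C\Lambda(\varepsilon|x-y|)^\gamma,\qquad[\mathbb B]\le C.\tag{5.1}$$

Extend functions on $D$ by zero, and write
$$M_jh(x)=2^{-jd/2}\|h\|_{L^2(B_{2^j}(x))}.$$
Let $N\ge0$ be the least integer with $2^N\ge\operatorname{diam}D$, so that $2^N\varepsilon\le C$.

We use the large-scale Lipschitz estimate for *linear periodic* systems, which originates in [AL]. For measurable coefficients, the interior estimate is in [S2, Chapter 4]. The boundary estimate is in [S1, Theorem 1.4] and, for general systems, in [Z, Theorem 1.1]. Combined and rescaled, they state the following.

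> Let $\mathbb L$ be bounded, measurable and periodic, with $\mathbb LG\cdot G\ge c|G|^2$. If $x\in D$ and $\zeta\in H_0^1(D)$ solves $\operatorname{div}\mathbb L\nabla\zeta=0$ in $D\cap B_{2^n}(x)$, then
> $$M_j\nabla\zeta(x)\le CM_n\nabla\zeta(x)\qquad(0\le j\le n\le N).\tag{5.2}$$
> The constant depends only on $d$, $\Omega$ and the ellipticity bounds.

**Lemma 5.1.** *Let $\Lambda$ be small, $x\in D$ and $0\le j\le n\le N$. If $\zeta\in H_0^1(D)$ solves $-\operatorname{div}\mathbb B\nabla\zeta=\operatorname{div}h$ in $D\cap B_{2^n}(x)$, then at $x$*
$$M_j\nabla\zeta\le CM_n\nabla\zeta+C\sum_{i=j}^nM_ih.$$
*For $n=N$, the first term on the right can be omitted.*

*Proof.* First replace $\mathbb B$ by the periodic tensor $\mathbb L=\mathbb L_{P(x)}$. Let $h_j$ be the restriction of $h$ to $B_{2^j}(x)$. For $j<i\le n$, let $h_i$ be its restriction to $B_{2^i}(x)\setminus B_{2^{i-1}}(x)$. Let $\zeta_i\in H_0^1(D)$ solve $-\operatorname{div}\mathbb L\nabla\zeta_i=\operatorname{div}h_i$.

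The energy estimate, together with (5.2) on $B_{2^{i-1}}(x)$ when $i>j$, gives $M_j\nabla\zeta_i+M_n\nabla\zeta_i\le CM_ih$. Applying (5.2) to $\zeta-\sum\zeta_i$ proves the inequality for $\mathbb L$.

For $\mathbb B$, apply this inequality with $h+(\mathbb B-\mathbb L)\nabla\zeta$, at every index between $j$ and $n$. By (5.1), the extra term is at most
$$C\Lambda\sum_{i\le N}(2^i\varepsilon)^\gamma\max_{j\le l\le n}M_l\nabla\zeta\le C\Lambda\max_{j\le l\le n}M_l\nabla\zeta.$$
It can be absorbed. For $n=N$, the energy estimate gives $M_N\nabla\zeta\le CM_Nh$. $\square$

As in the linear theory [AL, KLS], the $L^\infty$ rate comes from a Green function bound.

**Lemma 5.2.** *Fix $x\in D$ and a unit vector $e$. Let $\mathcal G\in H_0^1(D)$ solve $-\operatorname{div}\mathbb B\nabla\mathcal G=e1_{B_1(x)}$. Put $\ell=1+\delta(x)$, $A_0=B_1(x)$ and $A_j=B_{2^j}(x)\setminus B_{2^{j-1}}(x)$ for $j\ge1$. Then*
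$$|\nabla\mathcal G|\le Ck_j\ \text{ a.e. on }A_j,\qquad k_j:=2^{j(1-d)}\log(1+2^{-j}\ell).$$

*Proof.* We may assume $j\le N$. Let $h$ be supported in $A_j$ with $\|h\|_2=1$, and let $\zeta\in H_0^1(D)$ solve $-\operatorname{div}\mathbb B\nabla\zeta=\operatorname{div}h$. The energy estimate and Lemma 5.1 give
$$M_i\nabla\zeta(x)\le C2^{-\max(i,j)d/2}\qquad(i\ge0).$$

Choose $i_*$ with $2^{i_*}\in[2\ell,4\ell)$. Then $\zeta$ vanishes on a fixed fraction of $B_{2^{i_*}}(x)$. Telescoping its means and using Poincaré's inequality gives
$$\Big|\int_{B_1(x)}\zeta\Big|\le C\sum_{i=0}^{i_*}2^iM_i\nabla\zeta(x)\le C2^{j(1-d/2)}\sum_{i=0}^{i_*}\min\{2^{i-j},1\}\le C2^{jd/2}k_j.$$
Since $\int h\cdot\nabla\mathcal G=-\int_{B_1(x)}e\cdot\zeta$, duality yields $\|\nabla\mathcal G\|_{L^2(A_j)}\le C2^{jd/2}k_j$.

Let $y\in D\cap A_j$. If $j\ge2$, the ball $B_{2^{j-2}}(y)$ lies in $A_{j-1}\cup A_j\cup A_{j+1}$, where the equation is homogeneous. Lemma 5.1 gives $M_0\nabla\mathcal G(y)\le Ck_j$. For $j\le1$ this bound is immediate, and $k_j\ge c$. In both cases Lemma 3.1 gives the pointwise bound. $\square$

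### Proof of Theorem B(b)

By strong monotonicity there is a unique $U\in U_0+H^1_0(D)$ with $-\operatorname{div}a(y,\nabla U)=f_\varepsilon$. Put $w=U-V\in H_0^1(D)$. Then
$$-\operatorname{div}\mathbb B\nabla w=\operatorname{div}h,\qquad h=h_0+\int_0^1\big(Da(y,\nabla V+s\nabla w)-\mathbb B\big)\nabla w\,ds.$$
By (3.1) and (5.1), the tensor in parentheses is bounded by $C\min\{\kappa,b+|\nabla w|\}$. Since $b\le C$,
$$|h|\le Cb+C\min\{\kappa|\nabla w|,|\nabla w|^2\}.\tag{5.3}$$
We use the linear bound to prove the Lipschitz estimate, and then the quadratic bound to prove the rate.

**Step 1: the Lipschitz estimate.** Fix $x\in D$ and set
$$m_j=\varepsilon^\gamma2^{-jd/r}+2^{-j/4}(2^j+\delta(x))^{-1/4}.$$
The two bounds preceding (4.2) give
$$M_jb(x)\le C\Lambda\big(\varepsilon^\gamma2^{-jd/r}+2^{-j/2}1_{\{\delta(x)\le2^j+3\}}\big)\le C\Lambda m_j.$$
Moreover $\sum_{i\ge j}m_i\le Cm_j$. By Lemma 5.1 and (5.3), the finite number $S=\max_{0\le j\le N}M_j\nabla w(x)/m_j$ satisfies $S\le C\Lambda+C\kappa S$. We now fix $\kappa$ so that $C\kappa\le1/2$. Then
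$$M_j\nabla w(x)\le C\Lambda m_j\qquad(0\le j\le N).\tag{5.4}$$

Taking $j=0$ and applying Lemma 3.1 to $U$ gives $\|\nabla U\|_\infty\le C\Lambda$. For small $\Lambda$, this is less than $\min\{\kappa,\delta_0\}$. By (3.1),
$$u_\varepsilon(x)=x+\varepsilon U(x/\varepsilon)$$
solves the Euler–Lagrange equation of $\mathcal I_\varepsilon$. Its stress is bounded and $f\in L^d$, so the weak equation extends to test functions in $W_0^{1,1}$. Proposition 2.2 gives (1.3). In particular, $u_\varepsilon$ is the unique minimizer.

**Step 2: the rate.** Fix $x\in D$ and let $\ell=1+\delta(x)$. For $t=2^j$ with $0\le j\le N$, the bounds on $b$ and (5.4) give
$$\int_{B_t(x)}|h|\le C\int_{B_t(x)}(b+|\nabla w|^2)\le C\Lambda t^{d-1}\Big((\varepsilon t)^\gamma+(1+\ell/t)^{-1/2}\Big).$$
Testing with the function $\mathcal G$ of Lemma 5.2, we obtain
$$\Big|\int_{B_1(x)}e\cdot w\Big|=\Big|\int_Dh\cdot\nabla\mathcal G\Big|\le C\Lambda\sum_{t=1,2,\dots,2^N}\log(1+\ell/t)\Big((\varepsilon t)^\gamma+(1+\ell/t)^{-1/2}\Big).$$
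The first dyadic sum is bounded because $\ell\le C/\varepsilon$ and $t\le C/\varepsilon$. The second is bounded because $\log(1+s)(1+s)^{-1/2}\le C\min\{s,s^{-1/4}\}$.

Thus $|\int_{B_1(x)}w|\le C\Lambda$ for all $x\in D$. Since $\|\nabla w\|_\infty\le C\Lambda$, we get $\|w\|_\infty\le C\Lambda$. Hence $\|U-U_0\|_\infty\le C\Lambda$, and rescaling completes (1.1).

**Step 3: the $H^1$ estimate.** Monotonicity gives $\|\nabla w\|_2\le C\|h_0\|_2\le C\|b\|_2$. Let $\Phi(y)=\phi_{P(y)}(y)$. The map $(y,G)\mapsto\phi_G(y)$ is Lipschitz, so $\Phi\in W^{1,r}(D)$. Since $r>d$, both $\Phi$ and $P$ are differentiable a.e. The inequality $|\Phi(y')-\phi_{P(y)}(y')|\le C|P(y')-P(y)|$ then gives
$$|P+\nabla\Phi-\mathcal E|\le C|\nabla P|\quad\text{a.e.}$$
By (4.1), (4.2) and (5.1), $\|\nabla(U-U_0-\Phi)\|^2_{L^2(D)}\le C\Lambda^2\varepsilon^{1-d}$. Rescaling and using (1.1) proves (1.2). $\square$

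## 6. Proof of Theorem C

The notation of Sections 3–5 is not used here. We first build inclusions that amplify a small dilation, in the spirit of the radial examples of [JMV]. At the centre of each we put a small bistable core. When a core switches state, the finite-cell energy develops a concave kink, which $W_{\rm hom}$ cannot have.

For functions $T(F)$ and $\Pi(y,F)$ define
$$\|T\|_*=\sup_F\frac{|T(F)|}{\mathsf d^2(F)}+\|T\|_{C^3(\mathcal U_{1/2})},$$
$$\|\Pi\|_\omega=\sup_y\|\Pi(y,\cdot)\|_*+\sup_{y\ne y'}\frac{\|\Pi(y,\cdot)-\Pi(y',\cdot)\|_*}{\omega(|y-y'|)}.$$
Fix disjoint balls $\mathcal B_n\Subset(0,1)^d$. We construct $W_n=W_{n-1}+\Pi_n$ inductively. Each $\Pi_n$ is continuous, periodic and frame indifferent, and vanishes for $y\notin\mathcal B_n+\mathbb Z^d$. Given any $\epsilon_n>0$, we will achieve $\|\Pi_n\|_\omega\le\epsilon_n$ and
$$(W_n)_{\rm hom}(F_n)<W_n^{(n!)}(F_n),\qquad F_n=(1+t_n)I,\quad0<t_n\le2^{-n}.\tag{6.1}$$

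This suffices. Take $\sum\epsilon_n\le1/4$. Then $W=\lim W_n$ has the required bounds, and
$$|W-W_n|\le4\Big(\sum_{j>n}\epsilon_j\Big)W_n.$$
If the $\epsilon_j$ are successively chosen small enough, every strict inequality (6.1) persists for $W$. Finally, $W^{(n!)}\le W^{(k)}$ for $k\le n$.

### Step 1: amplifying a dilation

Use coordinates in which $\mathcal B_n=B_{\varrho_0}(0)$, and write $\varrho=|y|$ and $e=y/|y|$. For small $\beta_0,b>0$ put
$$\beta(\varrho)=\beta_0\,\omega\big((\min\{\varrho-16b,\varrho_0-\varrho\})_+\big),\qquad m(\varrho)=\exp\int_\varrho^{\varrho_0}\beta(t)\frac{dt}t,$$
$$\Pi_n^c(y,F)=-\frac\beta{2(d-1)}\mathsf d^2(F)+\frac12\Big(\frac\beta{1-\beta}+\frac\beta{d-1}\Big)(|Fe|-1)^2.$$
We call $B_{16b}$, where $\beta=0$, the $n$-th *core*.

The map $e\mapsto(|Fe|-1)^2$ is bounded and Lipschitz in $\|\cdot\|_*$. Concavity makes $\omega$ subadditive and gives $\omega(\varrho)\min\{1,|y-y'|/\varrho\}\le\omega(|y-y'|)$. Hence $\|\Pi_n^c\|_\omega\le C\beta_0$, independently of $b$. Fix $\beta_0$ so that this is at most $\epsilon_n/2$ and $\beta\le1/2$.

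Since $\omega$ is not Dini, $M_n:=m(0)\to\infty$ as $b\to0$. Fix $b$ so that $M_n\ge2M_{n-1}$, where $M_0=1$.

Let $v(y)=m(\varrho)y$ in $\mathcal B_n$. Define $v$ in the same way about the centres of $\mathcal B_1,\dots,\mathcal B_{n-1}$, using their own profiles, and in all periodic translates. Elsewhere put $v(y)=y$. Then $v-y$ is periodic and Lipschitz. In each ball,
$$\nabla v=m(I-\beta e\otimes e).$$

Let $u_t=y+tv$ for $0\le t\le1/M_n$, so that $I\le\nabla u_t\le2I$. For $\widetilde W=W_0+\sum_{j\le n}\Pi_j^c$, direct computation gives
$$D\widetilde W(y,\nabla u_t)=tS,\qquad\widetilde W(y,\nabla u_t)=\tfrac{t^2}2S\cdot\nabla v,$$
where $S=I$ outside the balls, and inside them
$$S=m\,e\otimes e+m\Big(1-\frac\beta{d-1}\Big)(I-e\otimes e).$$
Thus $\operatorname{div}S=(m'+\beta m/\varrho)e=0$. Since $S-I$ is compactly supported in each cell, $\int_YS=I$. Consequently $\int_Y\widetilde W(y,\nabla u_t)=\frac d2t^2$.

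Consider the excess
$$\mathcal R(y,G)=\widetilde W(y,\nabla u_t+G)-\widetilde W(y,\nabla u_t)-tS\cdot G.$$
We claim that $\mathcal R\ge0$. For symmetric $G_0\ge0$,
$$\tfrac12\mathsf d^2(I+G_0+G)-\tfrac12|G_0|^2-G_0\cdot G=\tfrac12\min_{R\in SO(d)}\Big(|G+I-R|^2+G_0\cdot(I-R)^T(I-R)\Big)\ge0.$$
The function $(|Fe|-1)^2$ lies above the convex function $(|Fe|-1)_+^2$, and they agree to first order at $\nabla u_t$. The remaining term of $W_0$ is nonnegative and vanishes near $\nabla u_t$. This proves the claim.

In the $j$-th core, $G_0=\lambda I$ with $\lambda=tM_j$. There the same identity gives
$$\mathcal R\ge\frac\lambda{2(1+\lambda)}|G|^2,\qquad\mathcal R\ge\tfrac12\mathsf d^2(I+G),\qquad\mathcal R\le\tfrac12|G|^2\ \text{ if }|G|\le1.\tag{6.2}$$

At every stage $j$, we will arrange that $\Pi_j-\Pi_j^c$ has the following properties:

* it is supported in the $j$-th core and is bounded by $1/16$ in absolute value;
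* it vanishes unless all singular values of $F$ are at least $7/4$.

For $j<n$ we have $\lambda\le1/2$, so these terms vanish near $\nabla u_t$. On their support, the singular values of $I+G=F-\lambda I$ are at least $5/4$, so $\mathcal R\ge1/16$.

It follows that $W':=W_{n-1}+\Pi_n^c$ has the same energy and stress as $\widetilde W$ at $u_t$, and that its excess is also nonnegative. In the $n$-th core, its excess satisfies (6.2).

### Step 2: a bistable core

We choose $s_0>1$ and then $L\ge s_0\sqrt d+1$ below, depending only on $d$. We then take $\tau>0$ sufficiently small. Write $\operatorname{dev}$ for the trace-free part of a matrix. Define $Z(F)=(F^TF-4I)/(4\tau)$ and, extending periodically,
$$\Pi^+=\tau^2L\,\chi\Big(\frac y{4b}\Big)\chi\Big(\frac Z{2L}\Big)|\operatorname{dev}Z|^2,\qquad\Pi^-=\tau^2\chi\Big(\frac yb\Big)\chi(4Z).$$

Let $k=n!$ and $t=t(s)=(1-\tau s)/M_n$ for $s\in[1,s_0]$. For $\psi\in W^{1,q}_{\rm per}(kY)$ put $X=\nabla\psi$ and
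$$\mathcal X_s(\psi)=\tau^{-2}\int_{kY}(W'+\Pi^+)(y,\nabla u_t+\tau X)-W'(y,\nabla u_t),$$
$$\mathcal V_s(\psi)=\tau^{-2}\int_{kY}\Pi^-(y,\nabla u_t+\tau X),\qquad\mu(s)=\inf_{\mathcal V_s(\psi)>0}\frac{\mathcal X_s(\psi)}{\mathcal V_s(\psi)}.$$

In the core, $\nabla u_t+\tau X=(2-\tau s)I+\tau X$. Hence
$$Z=-(s-\tfrac14\tau s^2)I+(1-\tfrac12\tau s)\operatorname{sym}X+\tfrac\tau4X^TX.$$
For small $\tau$ and $|X|\le L$, it follows that
$$|Z|\le2L,\qquad|Z+sI-\operatorname{sym}X|\le\tfrac16,\qquad|\operatorname{dev}Z-\operatorname{dev}\operatorname{sym}X|\le L^{-1/2}|X|.\tag{6.3}$$
On the support of $\Pi^-$ we have $|Z|\le1/2$. Since $d-\frac23\sqrt d\ge1$, this yields
$$\Pi^->0\quad\Longrightarrow\quad|X|>L\ \text{ or }\ \operatorname{tr}X\ge s.\tag{6.4}$$
Because $\int_{kY}S\cdot X=0$, Step 1 and (6.2) with $\lambda\ge2/3$ give
$$\mathcal X_s\ge\sum_B\mathcal X_B,\qquad\mathcal X_B:=\int_B\tfrac15|X|^2+L1_{\{|X|\le L\}}|\operatorname{dev}Z|^2.\tag{6.5}$$
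The sum runs over the translates $B$ of $B_{4b}$ in $kY$.

We next show that
$$\frac{s^2}{5d}\le\mu(s)\le C_1s^2,\qquad C_1=C_1(d).\tag{6.6}$$
By (6.4), $|X|^2\ge s^2/d$ wherever $\Pi^->0$. Together with (6.5), this gives the lower bound. For the upper bound, take $\psi=s\chi(y/(8b))y$ in one core. Then $Z=0$ on $B_{8b}$, so $\Pi^+=0$ and $\mathcal V_s\ge|B_b|$. By (6.2), $\mathcal X_s\le\frac12\int|X|^2\le C_1s^2|B_b|$.

Fix $s_0$ by $s_0^2=5d(C_1+2)$, and let $\bar\mu=C_1s_0^2$. The next claim excludes small nuclei of the second state. It plays the role of the metastability estimate of [BJ].

**Claim.** *If $L=L(d)$ is large, there is $c_0>0$, independent of $s$ and $\psi$, such that*
$$\mathcal V_s(\psi)>0\ \text{ and }\ \mathcal X_s(\psi)\le\bar\mu\,\mathcal V_s(\psi)\quad\Longrightarrow\quad\mathcal V_s(\psi)\ge c_0/\bar\mu.\tag{6.7}$$

*Proof.* Suppose $\mathcal X_s\le c_0$, and work in one ball $B=B_{4b}$. Split $\operatorname{dev}\operatorname{sym}X=X_1+X_2$ according to whether $|X|\le L$ or $|X|>L$. Extend both fields by zero outside $B$. By (6.3) and (6.5),
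$$\|X_1\|_2^2\le CL^{-1}\mathcal X_B,\qquad\|X_2\|_{3/2}^{3/2}\le CL^{-1/2}\mathcal X_B.$$

Since $X$ is a gradient,
$$\operatorname{div}\operatorname{div}(\operatorname{dev}\operatorname{sym}X)=\tfrac{d-1}d\Delta\operatorname{tr}X.$$
Let $\mathcal T=\frac d{d-1}\Delta^{-1}\operatorname{div}\operatorname{div}$, a Calderón–Zygmund operator on $\mathbb R^d$. The function $\mathfrak h=\operatorname{tr}X-\mathcal T(X_1+X_2)$ is harmonic in $B$, and $\|\mathfrak h\|^2_{L^2(B)}\le C\mathcal X_B$. If $c_0$ is a small multiple of $b^d$, then $|\mathfrak h|\le1/3$ on $B_{2b}$.

By (6.4), the subset of $B$ on which $\Pi^->0$ is contained in
$$\{|X|>L\}\cup\{|\mathcal TX_1|\ge\tfrac13\}\cup\{|\mathcal TX_2|\ge\tfrac13\}.$$
By Chebyshev's inequality and the $L^2$ and $L^{3/2}$ bounds for $\mathcal T$, it has measure at most $C(d)L^{-1/2}\mathcal X_B$. Sum over $B$ and take $L$ large to get $\mathcal V_s\le\mathcal X_s/(2\bar\mu)$.

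This contradicts the hypotheses of (6.7). Those hypotheses therefore force $\mathcal X_s>c_0$, and the conclusion follows. $\square$

### Step 3: the kink

For fixed $\psi$, both $\mathcal X_s$ and $\mathcal V_s$ are continuous in $s$. Hence $\mu$ is upper semicontinuous, and $\mu(s)-s/s_0$ attains its maximum on $[1,s_0]$ at some $s_*$. By (6.6) and the choice of $s_0$, we have $s_*>1$. With $\mu_*=\mu(s_*)\le\bar\mu$,
$$\mu(s)\le\mu_*-(s_*-s)/s_0\qquad(1\le s<s_*).\tag{6.8}$$

Define
$$\Pi_n=\Pi_n^c+\Pi^+-\mu_*\Pi^-,\qquad t_n=t(s_*)\le M_n^{-1}\le2^{-n}.$$
For small $\tau$, the terms $\Pi^+-\mu_*\Pi^-$ have the support and size properties required in Step 1. They vanish on $\mathcal U_{1/2}$ and have $\|\cdot\|_\omega$ norm $O(\tau^2)$. Thus $\|\Pi_n\|_\omega\le\epsilon_n$.

Every finite-energy competitor for $W_n^{(k)}((1+t)I)$ has the form $u_t+\tau\psi$. Its mean energy is
$$\tfrac d2t^2+\tau^2k^{-d}\big(\mathcal X_s(\psi)-\mu_*\mathcal V_s(\psi)\big).$$
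At $s=s_*$ the bracket is nonnegative and vanishes for $\psi=0$. Hence
$$W_n^{(k)}(F_n)=\tfrac d2t_n^2.$$

For $s<s_*$, (6.8) provides $\psi$ with $\mathcal V_s>0$ and $\mathcal X_s\le\big(\mu_*-\frac{s_*-s}{2s_0}\big)\mathcal V_s$. By (6.7), $\mathcal V_s\ge c_0/\bar\mu$. Consequently there is $c>0$ such that, for all small $h>0$,
$$(W_n)_{\rm hom}(F_n+hI)\le W_n^{(k)}(F_n+hI)\le\tfrac d2(t_n+h)^2-ch.\tag{6.9}$$

Suppose (6.1) fails. Then
$$\Psi(G)=(W_n)_{\rm hom}(F_n+G)-\tfrac d2t_n^2-t_n\operatorname{tr}G$$
vanishes at $0$. Near $\nabla u_{t_n}$, the density $W_n$ has bounded second derivatives in $F$, and $DW_n(y,\nabla u_{t_n})=t_nS$. Testing with $u_{t_n}+Gy$ therefore gives $\Psi(G)\le C|G|^2$ for small $G$.

The density $W_n$ has two-sided $q$-growth and satisfies the corresponding local Lipschitz bound. By [B, M], $(W_n)_{\rm hom}$ is quasiconvex. In particular, $\Psi$ is separately convex. As in [BKK], Jensen's inequality gives
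$$0=\Psi(0)\le2^{-d}\sum_\pm\Psi(\operatorname{diag}(\pm h,\dots,\pm h))\le2^{-d}\Psi(hI)+Ch^2.$$
But (6.9) says that $\Psi(hI)\le\frac d2h^2-ch$, which is a contradiction for small $h$. This proves (6.1), and hence Theorem C. $\square$
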